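\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Span}{\operatorname{Span}}

\title{The twisted Satake isomorphism at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any connected reductive group over a non-archimedean local field, we show that the depth $\le r$ part of the Gelfand--Graev representation is induced from a character of one explicit compact open subgroup. This describes the Whittaker space of every compact open subgroup as a Hecke module. For special parahoric subgroups we identify this module with a space of skew-invariant functions and obtain a Casselman--Shalika formula.
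\end{abstract}

\maketitle

\section{Introduction}

Explicit formulas for Whittaker functions on a $p$-adic group $G$ reflect the structure of the Whittaker spaces $(\ind_N^G\Psi)^K$ as modules over the Hecke algebras $H_K=C_c(K\backslash G/K)$. For $G$ split adjoint and $K$ hyperspecial, Gurevich \cite{G} identified this module with the skew-invariant functions on the coweight lattice. Her tool was the twisted Satake map
$$S_\Psi(f)(g)=\int_N f(ng)\Psi(n)^{-1}\,dn .$$
We show that the same map describes the Whittaker space for every reductive $G$ and every compact open $K$.

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$. Let $N$ be the unipotent radical of a minimal parabolic subgroup and $\Psi$ a non-degenerate character of $N$. Representations have coefficients in a commutative ring in which $p$ is invertible. The group may be wildly ramified and need not be quasi-split. Nothing is assumed about $p$ or about the characteristic of $F$.

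For a real number $r\ge0$ there is a unique point $x_r$ of the standard apartment at which $\Psi$ has depth exactly $r$ on each simple root group. In terms of the Moy--Prasad groups, put
$$J_r=(N\cap G_{x_r,0})\,G_{x_r,r+},\qquad \Psi_r(nk)=\Psi(n),$$
and let $\varepsilon_r$ be the idempotent attached to the character $\Psi_r$ of $J_r$. Our main result is the following.

\begin{Thm}\label{intro1}
The map $S_\Psi$ is an isomorphism of $\ind_{J_r}^G\Psi_r$ onto the depth $\le r$ summand of $\ind_N^G\Psi$. Its inverse is $\phi\mapsto\varepsilon_r*\phi$. In particular, if a compact open subgroup $K$ contains $G_{y,r+}$ for some point $y$ of the building, then
$$S_\Psi:\ \varepsilon_r*C_c(G/K)\ \simeq\ (\ind_N^G\Psi)^K$$
is an isomorphism of $H_K$-modules.
\end{Thm}

Every $K$ satisfies the hypothesis for $r$ large. We also obtain a sharp statement about an irreducible representation $V$: the space $V^{J_r,\Psi_r}$ is zero for $r$ less than the depth of $V$, and it maps isomorphically onto the twisted Jacquet module $V_{N,\Psi}$ for all other $r$.

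For special parahoric subgroups and complex coefficients we make the module fully explicit. Let $\Lambda$ be the quotient of the minimal Levi subgroup by its parahoric subgroup, and let $W$ be the relative Weyl group.

\begin{Thm}\label{intro2}
For every $G$, every $\Psi$ and every special parahoric subgroup $K$, there is an explicit isomorphism
$$j:(\ind_N^G\Psi)^K\simeq\C[\Lambda]^{W,-}$$
of modules over $H_K\simeq\C[\Lambda]^W$.
\end{Thm}

Here skew-invariance refers to an affine action of $W$, which records the position of $K$ relative to $\Psi$. When the Hecke parameters are unequal, $j$ may involve a correction factor, which then appears in the Casselman--Shalika formula (Theorem \ref{CS}). For $G$ split adjoint and $K=G_{x_0,0}$ one recovers the theorem of \cite{G}.

\medskip
We compare these statements with earlier work. The theorem of \cite{G} was extended to unramified groups and hyperspecial $K$ in \cite{GK} and \cite{L2}. The Iwahori-fixed vectors were described by Chan and Savin \cite{ChS1} for split groups, and by Luo \cite{L1} for all reductive groups in characteristic zero. The vertex $x_0$ appears in \cite{L1}. The pro-$p$ Iwahori level is treated in \cite{GGK} and principal series blocks in \cite{MiP}. Solleveld and Opdam treat simply generic blocks over $\C$, one block at a time, in terms of Bernstein's progenerators; see the account in \cite[\S1]{L1}. In particular, the comparison with a finite Gelfand--Graev representation, which is our case $r=0$, is a familiar idea.

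The approximation of $(N,\Psi)$ by characters of compact open subgroups is due to Rodier \cite{Ro}; see also \cite{MW}. It stabilizes at a sufficiently high level, which those papers do not determine. Finite generation of the Bernstein components of $\ind_N^G\Psi$ is proved in \cite{BH}. For quasi-split groups, projectivity is proved in \cite{ChS2}, and integral versions of both results are in \cite[Appendix A]{H} and \cite{DHKM}. Theorem \ref{intro1} gives the exact level and identifies the summand itself, and its proof uses none of these results.

The closest precedent is geometric. For $D$-modules on the loop group of a split group over a field of characteristic zero, Raskin \cite{Ra} filtered the Whittaker category using subgroups of Rodier's type. Dhillon and Raskin \cite[Theorem 3.0.1]{DR} showed that at the $n$-th congruence level this filtration stops at step $n$. Yang \cite[\S5]{Y} extended the filtration and identified it with the depth filtration. Theorem \ref{intro1} is the counterpart of these results for arbitrary reductive groups over local fields, and the $J_r$ are a Moy--Prasad version of the subgroups of Rodier and Raskin.

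\medskip
The proof of Theorem \ref{intro1} takes place in the building. A $G_{y,r+}$-invariant Whittaker function is supported on the $N$-translates of a cone with vertex $x_r$. The main point, Lemma \ref{key}, is that a $(J_r,\Psi_r)$-equivariant function with the same invariance is supported on the $(N\cap J_r)$-translates of the same cone. There $S_\Psi$ changes no values. The proof of Theorem \ref{intro2} is independent of this. It follows the strategy of Savin \cite{S} and Gurevich, comparing $S_\Psi$ with the ordinary Satake map on $C_c(I\backslash G/K)$ for an Iwahori subgroup $I$. Theorem \ref{intro1} needs only Sections \ref{notations}, \ref{idempotents} and \ref{whittaker}.

\section{Notations}\label{notations}

We identify algebraic groups with their groups of $F$-points. Let $T$ be a maximal split torus of $G$ with centralizer $M$, and let $MN$, $M\bar N$ be opposite minimal parabolic subgroups. Let $\Phi\supset\Phi^+\supset\Delta$ be the relative roots, the roots in $N$ and the simple roots. Write $U_a$ for the root group of $a\in\Phi$, and $M_0$ for the parahoric subgroup of $M$.

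Let $\cB$ be the reduced building and $\cA$ the apartment of $T$. The group $M_0$ fixes $\cA$ pointwise. A point $z\in\cA$ defines discrete valuations $\varphi_{a,z}$ of the groups $U_a$, with $\varphi_{a,z+v}=\varphi_{a,z}+a(v)$. Put $U_{a,z,r}=\{\varphi_{a,z}\ge r\}$ and $U_{a,z,r+}=\{\varphi_{a,z}>r\}$.

For $y\in\cB$ and $r\ge0$, let $G_{y,r}\supset G_{y,r+}$ be the Moy--Prasad groups \cite{MP}, defined as in \cite[\S13.2]{KP}. They are open normal subgroups of the parahoric subgroup $G_y=G_{y,0}$, and they depend $G$-equivariantly on $y$. The groups $G_{y,r+}$ are pro-$p$, and for fixed $y$ they form a basis of neighbourhoods of $1$. For $z\in\cA$ put $N_z=N\cap G_z$ and $N_{z,r+}=N\cap G_{z,r+}$, and likewise for $\bar N$. We use the following standard facts \cite{BT}, \cite{KP}, in which $z\in\cA$.

\begin{enumerate}
\item[(F1)] $U_{a,z,r}\subset G_{z,r}$ and $[G_{z,0+},G_{z,r}]\subset G_{z,r+}$.
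\item[(F2)] $G_{z,r+}=N_{z,r+}M_{r+}\bar N_{z,r+}$, where $M_{r+}\subset M_0$ does not depend on $z$. The groups $N_z$ and $N_{z,r+}$ are generated by the $U_{a,z,0}$ and by the $U_{a,z,r+}$ respectively, $a\in\Phi^+$. The analogous statement holds for $\bar N$.
\item[(F3)] Each $N$-orbit in $\cB$ meets $\cA$ in exactly one point. The stabilizer of $z$ in $N$ is $N_z$.
\item[(F4)] If $z$ lies in an open alcove, then $G_z=N_z\bar N_zM_0$ and $\cB=G_z\cA$.
\end{enumerate}

Let $R$ be a non-zero commutative ring with $p\in R^\times$. Let $\Psi:N\to R^\times$ be a smooth character which is \emph{non-degenerate}: it is non-trivial on $U_a$ for $a\in\Delta$, and trivial on $U_a$ for $a\in\Phi^+\setminus\Delta$. We require each $\Psi(n)-1$ to be zero or a unit. The values of $\Psi$ are $p$-power roots of unity, so this is automatic if $R$ is a domain, or if $\Psi$ comes from $\Z[1/p,\mu_{p^\infty}]$ by base change.

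For $a\in\Delta$ and $z\in\cA$ put
$$d_a(z)=\max\{\varphi_{a,z}(u):\ u\in U_a,\ \Psi(u)\ne1\}.$$
This is an affine function of $z$ with linear part $a$. Hence there is a unique $x_r\in\cA$ with $d_a(x_r)=r$ for all $a\in\Delta$. It is the vertex of the cone
$$C_r=\{z\in\cA:\ d_a(z)\le r\text{ for all }a\in\Delta\}.$$
By (F2), for $z\in\cA$,
\begin{equation}\label{cone1}
\Psi\text{ is trivial on }N_{z,r+}\iff z\in C_r .
\end{equation}
If $z\in C_r$, then $a(z-x_r)\le0$ for all $a\in\Phi^+$. Therefore
\begin{equation}\label{cone2}
N_z\subset N_{x_r},\qquad \bar N_{x_r}\subset\bar N_z,\qquad \bar N_{x_r,s+}\subset\bar N_{z,s+}\qquad(z\in C_r,\ s\ge0).
\end{equation}

The \emph{depth $\le r$ part} of a smooth $R[G]$-module $V$ is the submodule $V_{\le r}=\sum_{y\in\cB}V^{G_{y,r+}}$. The depth of an irreducible $V$ is the least $r$ with $V_{\le r}\neq0$. The symbol $C_c$ denotes locally constant functions of compact support.

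\section{Functions on lattices}\label{lattices}

In this section $R=\C$. Fix a special vertex $y\in\cA$. The group $\Lambda=M/M_0$ is finitely generated and abelian, possibly with torsion. Let $m_\lambda\in M$ represent $\lambda\in\Lambda$. Each wall of $\cA$ determines a reflection in the Iwahori--Weyl group $\widetilde W=N_G(T)/M_0$, and these reflections generate a subgroup acting faithfully on $\cA$. One has $\widetilde W=\Lambda\rtimes W_y$, where $W_y\simeq W$ is generated by the reflections in the walls through $y$; see \cite{HR}.

The point $x_0$ lies on a wall of direction $a$ for every $a\in\Delta$, so it too is a special vertex. We take it as the origin of $\cA$. Let $\Sigma$ be the reduced root system for which the walls are the hyperplanes $\{\alpha=k\}$, $\alpha\in\Sigma$, $k\in\Z$. Let $\Sigma^+$ consist of the roots which are non-negative on $C_0$. The product of the reflections in $\{\alpha=1\}$ and $\{\alpha=0\}$ is the coroot $\alpha^\vee\in\Lambda$. The coroots generate a lattice $Q^\vee\subset\Lambda$. Using a $W$-invariant Euclidean norm on $\cA$, put
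$$k_\alpha(\lambda)=\alpha(m_\lambda y)\in\Z,\qquad \|\lambda\|=|m_\lambda y|.$$
Then $k_\alpha(\lambda+\mu)=k_\alpha(\lambda)+\langle\alpha,\mu\rangle$, with $\langle\alpha,\cdot\rangle$ additive. A coset of $Q^\vee$ contains only finitely many elements of bounded norm.

Besides its linear action, $W\simeq W_{x_0}$ acts on $\Lambda=\widetilde W/W_y$ by left multiplication. We write this action with a dot:
$$s_\alpha\cdot\lambda=\lambda-k_\alpha(\lambda)\alpha^\vee,\qquad w\cdot(\lambda+\mu)=w\cdot\lambda+w\mu .$$
The two actions agree if $y=x_0$. The algebras $\C[\Lambda]^W$ and $\C[\Lambda]^{s_\alpha}$ always refer to the linear action. Put
$$\C[\Lambda]^{W,-}=\{f:\ w\cdot f=\sgn(w)f\ \text{ for all }w\},\qquad \alt(f)=\sum_{w\in W}\sgn(w)\,w\cdot f .$$
The $\C[\Lambda]^W$-module $\C[\Lambda]^{W,-}$ has a $\C$-basis $\alt(e^\lambda)$ indexed by
$$\Lambda^{++}=\{\lambda:\ k_\alpha(\lambda)>0\text{ for all }\alpha\in\Sigma^+\}.$$

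Let $q_\alpha+1$ and $q'_\alpha+1$ be the numbers of alcoves of $\cB$ adjacent to a panel in $\{\alpha=0\}$ and in $\{\alpha=1\}$ respectively. The number $t_\alpha=(q_\alpha/q'_\alpha)^{1/2}$ depends only on the $W$-orbit of $\alpha$. Let $\Sigma_y$ be the $W$-stable set of roots $\alpha$ for which $k_\alpha$ takes only odd values, and let $\Sigma_y^+=\Sigma_y\cap\Sigma^+$. We note two properties.
\begin{itemize}
\item Distinct $\alpha,\beta\in\Sigma_y^+$ are orthogonal, since $\langle\alpha,\beta^\vee\rangle$ and $\langle\beta,\alpha^\vee\rangle$ are both even.
\item If $\alpha\notin\Sigma_y$ and $k_\alpha$ takes an odd value, then $t_\alpha=1$. Indeed, in this case $\langle\alpha,\Lambda\rangle=\Z$, so some element of $M$ carries $\{\alpha=0\}$ to $\{\alpha=1\}$.
\end{itemize}
The elements $1+e^{\alpha^\vee}$ are not zero divisors. After inverting them, define
\begin{equation}\label{alty}
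\alt_y(f)=\alt(cf),\qquad c=\prod_{\alpha\in\Sigma_y^+}\frac{1+t_\alpha e^{-\alpha^\vee}}{1+e^{-\alpha^\vee}} .
\end{equation}
The map $\alt_y$ is $\C[\Lambda]^W$-linear. If $y=x_0$ or if $G$ is split, then $c=1$.

For a simple root $\alpha$ of $\Sigma^+$, let $\cN_\alpha\subset\C[\Lambda]$ be the $\C[\Lambda]^{s_\alpha}$-submodule generated by the elements
\begin{equation}\label{gens}
e^\lambda\quad(k_\alpha(\lambda)=0),\qquad\qquad t_\alpha e^\lambda+e^{\lambda-\alpha^\vee}\quad(k_\alpha(\lambda)=1).
\end{equation}
Let $\cN$ be the sum of the spaces $\cN_\alpha$.

\begin{Lem}\label{lattice}
\begin{enumerate}
\item $\C[\Lambda]=\cN+\Span\{e^\lambda:\lambda\in\Lambda^{++}\}$.
\item $\alt_y(\cN)=0$.
\item The elements $\alt_y(e^\lambda)$, $\lambda\in\Lambda^{++}$, form a basis of $\C[\Lambda]^{W,-}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\mu\notin\Lambda^{++}$, so that $k_\alpha(\mu)=-k\le0$ for some simple $\alpha$. Put $i=\lfloor k/2\rfloor$ and $\lambda=\mu+(k-i)\alpha^\vee$. Then $k_\alpha(\lambda)\in\{0,1\}$. Multiplying the corresponding generator by $e^{i\alpha^\vee}+e^{-i\alpha^\vee}$, we find that $e^\mu$ is congruent modulo $\cN_\alpha$ to a combination of the $e^{\mu+l\alpha^\vee}$ with $0<l\le k$. These exponents lie in $\mu+Q^\vee$, have norm at most $\|\mu\|$, and have a larger value of $\sum_{\beta\in\Sigma^+}k_\beta$. So the process terminates.

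(2) It suffices to show that $s_\alpha\cdot(cf)=cf$ for each generator $f$ in \eqref{gens}. The reflection $s_\alpha$ permutes the factors of $c$ indexed by roots other than $\alpha$. If $\alpha\notin\Sigma_y$, then $s_\alpha\cdot f=f$ by the second property above. If $\alpha\in\Sigma_y$, then $k_\alpha(\lambda)=1$. With $u=e^{-\alpha^\vee}$, the product of $f$ and the remaining factor of $c$ is
$$e^\lambda\,\frac{(t_\alpha+u)(1+t_\alpha u)}{1+u}.$$
This is invariant under $e^\lambda\mapsto e^\lambda u$, $u\mapsto u^{-1}$.

(3) Let $W'$ be generated by the commuting reflections $s_\alpha$, $\alpha\in\Sigma_y^+$. By orthogonality,
$$\sum_{w\in W'}\sgn(w)\,w\cdot(ce^\lambda)=e^\lambda\prod_{\alpha\in\Sigma_y^+}p_\alpha(e^{-\alpha^\vee}),\qquad
p_\alpha(u)=\frac{1+t_\alpha u-u^{k_\alpha(\lambda)}(u+t_\alpha)}{1+u}.$$
Since $k_\alpha(\lambda)$ is odd and positive, $p_\alpha$ is a polynomial with constant term $1$ and leading term $-u^{k_\alpha(\lambda)}$. Thus the exponents which occur are $\lambda-\sum i_\alpha\alpha^\vee$ with $0\le i_\alpha\le k_\alpha(\lambda)$. The corners of this box are the $w\cdot\lambda$, $w\in W'$, and they have coefficient $\sgn(w)$. All other exponents have smaller norm. Applying $|W'|^{-1}\alt$, we get
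\begin{equation}\label{triangular}
\alt_y(e^\lambda)\in\alt(e^\lambda)+\Span\{\alt(e^\mu):\ \mu\in\Lambda^{++}\cap(\lambda+Q^\vee),\ \|\mu\|<\|\lambda\|\}.
\end{equation}
The claim follows by induction on the norm within each coset of $Q^\vee$.
\end{proof}

\section{Hecke algebras}

\subsection{The idempotents $\varepsilon_r$}\label{idempotents}

Let $R$ be as in Section \ref{notations}, let $r\ge0$ and write $x=x_r$. Since $N_x$ normalizes $G_{x,r+}$, the set
\begin{equation}\label{J}
J_r=N_xG_{x,r+}=N_x\,M_{r+}\bar N_{x,r+}
\end{equation}
is an open pro-$p$ subgroup of $G$. By \eqref{cone1}, there is a unique character $\Psi_r$ of $J_r$ which equals $\Psi$ on $N_x$ and is trivial on $G_{x,r+}$. Let $dh$ be the Haar measure of mass one on $J_r$, and put $\varepsilon_r=\Psi_r(h)\,dh$. The operator
$$(\varepsilon_r*f)(g)=\int_{J_r}\Psi_r(h)^{-1}f(hg)\,dh$$
projects the locally constant functions on $G$ onto the left $(J_r,\Psi_r)$-equivariant ones. Thus $(\ind_{J_r}^G\Psi_r)^K=\varepsilon_r*C_c(G/K)$ for every compact open $K$.

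The group $J_0$ is a pro-$p$ Iwahori subgroup. For another example, let $G=GL_n(F)$ and $\Psi(u)=\psi(\sum u_{i,i+1})$, where $\psi$ is trivial on the maximal ideal but not on the ring of integers. Then $J_r$ is given by
$$\val(g_{ik})\ge(i-k)r\quad(i<k),\qquad \val(g_{ik}-\delta_{ik})>(i-k+1)r\quad(i\ge k),$$
and $\Psi_r(g)=\psi(\sum g_{i,i+1})$.

\subsection{The spherical Hecke algebra}\label{spherical}

For the rest of this section $R=\C$ and $K=G_y$, with $y$ as in Section \ref{lattices}. Every special parahoric subgroup is conjugate to such a $K$. One has $G=\bigsqcup_\lambda Nm_\lambda K$. Normalize the measures by $\vol(K)=\vol(N_y)=1$, and put $\delta(m)=\vol(mN_ym^{-1})$ for $m\in M$. The Satake map is
$$S:C_c(G/K)\to\C[\Lambda],\qquad S(1_{nm_\lambda K})=\delta^{1/2}(m_\lambda)\,e^\lambda\quad(n\in N).$$
It identifies $\C[\Lambda]$ with the coinvariants of $N$ acting by left translation. It satisfies $S(f*h)=S(f)S(h)$ for $h\in H_K$. By the main theorem of \cite{HR}, it restricts to an algebra isomorphism $H_K\simeq\C[\Lambda]^W$.

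\subsection{Iwahori invariants}

Let $I=N_{x_0,0+}\bar N_{x_0}M_0$ be the Iwahori subgroup of the alcove in $C_0$ with vertex $x_0$. For every smooth complex representation $V$ of $G$,
\begin{equation}\label{BC}
\text{the natural map }V^I\to(V_N)^{M_0}\text{ is bijective.}
\end{equation}
This is the theorem of Borel, Casselman and Bernstein; see \cite[\S3]{Bu}. For $V=C_c(G/K)$ it gives an isomorphism of $H_K$-modules
$$S:C_c(I\backslash G/K)\simeq\C[\Lambda],$$
as in \cite{S}. For a simple root $\alpha$, let $I_\alpha\supset I$ be the parahoric subgroup of the face of the alcove lying in $\{\alpha=0\}$.

\begin{Lem}\label{rankone}
$\cN_\alpha\subset S\bigl(C_c(I_\alpha\backslash G/K)\bigr)$.
\end{Lem}

\begin{proof}
Let $a\in\Delta$ be proportional to $\alpha$, and let $P=LU$ be the standard parabolic subgroup with $N\cap L=U_a$. For $z\in\cA$, the group $L_z=L\cap G_z$ is a parahoric subgroup of $L$ which depends only on $\alpha(z)$. The group $I_L=I\cap L$ is an Iwahori subgroup of $L$, and $I_\alpha=L_{x_0}I$.

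Let $V=C_c(G/K)$. By \eqref{BC} for $G$ and for $L$, the map $V^I\to(V_U)^{I_L}$ is bijective. Averaging over $L_{x_0}$ shows that $V^{I_\alpha}\to(V_U)^{L_{x_0}}$ is surjective. Since $S$ factors through $V_U$, the space $S(V^{I_\alpha})$ contains $S(V')$, where $V'=C_c(L_{x_0}\backslash L/L_y)$ is embedded in $V$ by means of $L/L_y\subset G/K$.

On $C_c(L/L_y)$, the map $S$ is the Satake map of $L$ followed by the automorphism $e^\lambda\mapsto\delta_P^{1/2}(m_\lambda)e^\lambda$. Here $\delta_P$, the modulus of the action on $U$, is a character of $L$. So this automorphism preserves $\C[\Lambda]^{s_\alpha}$. By the Satake isomorphism for $L$, the space $S(V')$ is therefore a $\C[\Lambda]^{s_\alpha}$-module. It remains to find the generators \eqref{gens} in it.

If $k_\alpha(\lambda)=0$, then $L_{x_0}m_\lambda L_y=m_\lambda L_y$, and so $e^\lambda\in S(V')$.

If $k_\alpha(\lambda)=1$, the stabilizer of $m_\lambda L_y$ in $L_{x_0}$ is $I_L$. The cosets in $L_{x_0}/I_L$ are represented by $q_\alpha$ elements of $U_{a,x_0,0}$ and by the reflection in $\{\alpha=0\}$. Hence
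$$S(1_{L_{x_0}m_\lambda L_y})=q_\alpha\,\delta^{1/2}(m_\lambda)\,e^\lambda+\delta^{1/2}(m_{\lambda-\alpha^\vee})\,e^{\lambda-\alpha^\vee}.$$
The element $m_{\alpha^\vee}$ is a product of elements of compact subgroups of $L$, so $\delta_P(m_{\alpha^\vee})=1$. It translates $\cA$ across two consecutive walls, and so shrinks volumes in $U_a$ by the factor $q_\alpha q'_\alpha$. Thus $\delta(m_{\alpha^\vee})=(q_\alpha q'_\alpha)^{-1}$, and the right side is a non-zero multiple of $t_\alpha e^\lambda+e^{\lambda-\alpha^\vee}$.
\end{proof}

\section{The Whittaker space $(\ind_N^G\Psi)^K$}\label{whittaker}

We return to a general ring $R$. Fix $r\ge0$, write $x=x_r$, and put
$$\Gamma=\ind_N^G\Psi,\qquad\Gamma_r=\ind_{J_r}^G\Psi_r .$$
Both are spaces of left equivariant functions, on which $G$ acts by right translation. In this section the measure on $N$ gives $N_x$ volume one. The twisted Satake map is then the $G$-map
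$$S_\Psi:\Gamma_r\to\Gamma,\qquad S_\Psi(f)(g)=\sum_{n\in N_x\backslash N}\Psi(n)^{-1}f(ng).$$

\subsection{The twisted Satake isomorphism}

The following theorem contains Theorem \ref{intro1}.

\begin{Thm}\label{main}
\begin{enumerate}
\item The map $S_\Psi$ is an isomorphism $\Gamma_r\simeq\Gamma_{\le r}$, with inverse $\phi\mapsto\varepsilon_r*\phi$.
\item If a compact open subgroup $K$ contains $G_{y,r+}$ for some $y\in\cB$, then $S_\Psi:\varepsilon_r*C_c(G/K)\to\Gamma^K$ is an isomorphism of $H_K$-modules.
\item $\Gamma=\Gamma_{\le r}\oplus\{\phi\in\Gamma:\ \varepsilon_r*\phi=0\}$.
\item For every smooth $R[G]$-module $V$, the natural map $V^{J_r,\Psi_r}\to V_{N,\Psi}$ is injective. Its image is the image of $V_{\le r}$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{consequences}
\begin{enumerate}
\item The smooth $R[G]$-module $\Gamma_{\le r}$ is cyclic and projective, and $\Gamma$ is projective.
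\item Let $R$ be a field and let $V$ be irreducible of depth $d$. Then $V^{J_r,\Psi_r}=0$ for $r<d$, and $V^{J_r,\Psi_r}\simeq V_{N,\Psi}$ for $r\ge d$. In particular, if $V_{N,\Psi}\ne0$, then $d$ is the least $r$ with $V^{G_{x_r,r+}}\ne0$.
\item For $R=\C$, the map $S_\Psi$ extends to an isometric embedding of $\varepsilon_r*L^2(G)$ in $L^2(N\backslash G,\Psi)$, where $N\backslash G$ carries the quotient measure.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) The module $\Gamma_r$ is cyclic, and it represents the exact functor $V\mapsto V^{J_r,\Psi_r}$. For each integer $i\ge0$, the module $\Gamma_{\le i}$ is a summand of $\Gamma_{\le i+1}$. Their union $\Gamma$ is therefore a direct sum of projective modules.

(2) If $r<d$, then $V^{G_{x,r+}}=0$. If $r\ge d$, then $V_{\le r}=V$, and part (4) of the theorem applies.

(3) For $f,f'\in\Gamma_r$, unfolding gives
$$\int_{N\backslash G}S_\Psi(f)\,\overline{S_\Psi(f')}=\int_Gf\,\overline{S_\Psi(f')}=\int_Gf\,\overline{\varepsilon_r*S_\Psi(f')}=\int_Gf\,\overline{f'}.\qedhere$$
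\end{proof}

The theorem rests on two lemmas. The first is the analogue of \eqref{cone1} for $J_r$. The second compares the two kinds of equivariant functions.

\begin{Lem}\label{key}
Let $y\in\cB$. If $\Psi_r$ is trivial on $J_r\cap G_{y,r+}$, then $y\in N_xC_r$.
\end{Lem}

\begin{proof}
Let $x'=x_{r+\epsilon}$ with $\epsilon>0$ small. Then $a(x'-x)$ is small and positive for all $a\in\Phi^+$. So $x'$ lies in an open alcove, $N_{x'}=N_x$ and $\bar N_{x'}=\bar N_{x,0+}$. By (F4) we can write
$$y=n\bar nz,\qquad n\in N_x,\quad\bar n\in\bar N_{x,0+},\quad z\in\cA .$$
Since $n\in J_r$, replacing $y$ by $n^{-1}y$ affects neither the hypothesis nor the conclusion. So assume $y=\bar nz$.

Suppose that $z\notin C_r$. Then $a(z-x)>0$ for some $a\in\Delta$. Since $d_a(x)=r$, there is $u\in U_a$ with $\varphi_{a,x}(u)=r$ and $\Psi(u)\ne1$. Then $\varphi_{a,z}(u)>r$, so
$$u\in N_x\cap G_{x,r}\cap G_{z,r+}.$$
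Put $h=\bar nu\bar n^{-1}$. It lies in $G_{\bar nz,r+}=G_{y,r+}$. By (F1) it also lies in $uG_{x,r+}$. Hence $h\in J_r$ and $\Psi_r(h)=\Psi(u)\ne1$, contrary to the hypothesis.

Thus $z\in C_r$. By \eqref{cone2} the element $\bar n$ fixes $z$, and so $y=z\in C_r$.
\end{proof}

For $y\in\cB$ put
$$\Omega_y=\{g\in G:\ gy\in N_xC_r\}.$$
This set is stable under $N_x$ on the left and under $G_{y,r+}$ on the right.

\begin{Lem}\label{support}
Let $f$ be a right $G_{y,r+}$-invariant function on $G$, with values in an $R$-module.
\begin{enumerate}
\item If $f$ is left $(J_r,\Psi_r)$-equivariant, then it is supported in $\Omega_y$.
\item If $f$ is left $(N,\Psi)$-equivariant, then it is supported in $N\Omega_y$. Moreover $1_{\Omega_y}f$ is left $(J_r,\Psi_r)$-equivariant, and $\varepsilon_r*f=1_{\Omega_y}f$.
\item If $n\in N$ and both $g$ and $ng$ lie in $\Omega_y$, then $n\in N_x$.
\end{enumerate}
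\end{Lem}

\begin{proof}
Note that $f(hg)=f(g)$ for all $h\in G_{gy,r+}$.

(1) We have $(\Psi_r(h)-1)f(g)=0$ for $h\in J_r\cap G_{gy,r+}$. If $f(g)\ne0$, then $\Psi_r$ is trivial on this group, and Lemma \ref{key} gives $g\in\Omega_y$.

(2) Let $f(g)\neq0$. By (F3), after translating $g$ by $N$ we may assume $gy\in\cA$. As in (1), $\Psi$ is trivial on $N_{gy,r+}$. So $gy\in C_r$ by \eqref{cone1}, which proves the first claim.

Now let $g\in\Omega_y$ and $h\in J_r$. Write $g=n_1g_1$ with $n_1\in N_x$ and $g_1y\in C_r$. By \eqref{J}, write $hn_1=n_2b$ with $n_2\in N_x$ and $b\in M_{r+}\bar N_{x,r+}$. By \eqref{cone2} we have $b\in G_{g_1y,r+}$. Hence $hg=n_2bg_1$ lies in $\Omega_y$, and
$$f(hg)=\Psi(n_2)f(g_1)=\Psi_r(h)\Psi(n_1)f(g_1)=\Psi_r(h)f(g).$$
So $1_{\Omega_y}f$ is equivariant, and $\varepsilon_r*f=f$ on $\Omega_y$. Outside $\Omega_y$ the function $\varepsilon_r*f$ vanishes by (1).

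(3) Write $gy=n_1z_1$ and $ngy=n_2z_2$ with $n_i\in N_x$ and $z_i\in C_r$. By (F3), $z_1=z_2$ and $n_2^{-1}nn_1\in N_{z_1}$. By \eqref{cone2}, $N_{z_1}\subset N_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $S_\Psi:\Gamma_r^K\to\Gamma^K$ is bijective for $K=G_{y,r+}$.

Let $f\in\Gamma_r^K$. It is supported in $\Omega_y$. By Lemma \ref{support}(3), for $g\in\Omega_y$ only the trivial coset contributes to $S_\Psi(f)(g)$. Thus
\begin{equation}\label{restrict}
f=1_{\Omega_y}S_\Psi(f),
\end{equation}
which gives injectivity. Conversely, let $\phi\in\Gamma^K$. By Lemma \ref{support}(2), it is supported on finitely many double cosets $NgK$ with $g\in\Omega_y$. By Lemma \ref{support}(3), $NgK\cap\Omega_y=N_xgK$ is compact. So $f=1_{\Omega_y}\phi$ lies in $\Gamma_r^K$. By \eqref{restrict}, the functions $S_\Psi(f)$ and $\phi$ agree on $\Omega_y$. They therefore agree on $N\Omega_y$, and both vanish elsewhere.

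\smallskip
(1) Let $f_r\in\Gamma_r$ be the function $\Psi_r$ extended by zero. It is right $G_{x,r+}$-invariant, and its translates span $\Gamma_r$. So $\Gamma_r$ is the sum of its subspaces of $G_{y,r+}$-fixed vectors, and the first step gives $S_\Psi(\Gamma_r)=\Gamma_{\le r}$. By \eqref{restrict} and Lemma \ref{support}(2), the identity $\varepsilon_r*S_\Psi(f)=f$ holds on each of these subspaces, hence on $\Gamma_r$.

\smallskip
(2) We have $\Gamma^K\subset\Gamma_{\le r}$, so it suffices to take $K$-fixed vectors in (1).

\smallskip
(3) It suffices to show that $\varepsilon_r*\phi$ has compact support for every $\phi\in\Gamma$. Indeed, $\phi\mapsto S_\Psi(\varepsilon_r*\phi)$ is then a projection onto $\Gamma_{\le r}$ with the stated kernel.

Choose $s\ge r$ with $\phi\in\Gamma_{\le s}$. By (1) at level $s$, we may assume $\phi=S_\Psi(f_s)$. Then $f=\varepsilon_r*\phi$ is supported in $J_rNJ_s$. It is left $(J_r,\Psi_r)$-equivariant and right $(J_s,\Psi_s)$-equivariant. Suppose that $f(n)\ne0$ with $n\in N$. For $h\in J_s\cap G_{n^{-1}x,s+}$ we have $nhn^{-1}\in G_{x,r+}$, and so
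$$\Psi_s(h)f(n)=f(nh)=f(n).$$
Lemma \ref{key} at level $s$ gives $n^{-1}x\in N_{x_s}C_s$. Since also $x\in C_s$, Lemma \ref{support}(3) at level $s$ gives $n\in N_{x_s}\subset J_s$. So $f$ is supported in the compact set $J_rJ_s$.

\smallskip
(4) Let $E(v)=\int_{J_r}\Psi_r(h)^{-1}hv\,dh$ be the projection of $V$ onto $V^{J_r,\Psi_r}$. Write $[v]$ for the class of $v$ in $V_{N,\Psi}$.

Let $v\in V^{J_r,\Psi_r}$. Apply parts (1) and (3) of Lemma \ref{support} to the function $g\mapsto E(gv)$, with $y=x$. Since $1\in\Omega_x$, we get $E(nv)=0$ for all $n\in N$ outside $N_x$. If $[v]=0$, then $\int_{N'}\Psi(n)^{-1}nv\,dn=0$ for some compact open subgroup $N'$ of $N$ containing $N_x$. Applying $E$ gives $v=0$.

Clearly $V^{J_r,\Psi_r}\subset V_{\le r}$. Conversely, let $v\in V^{G_{y,r+}}$ with $[v]\ne0$. Apply Lemma \ref{support}(2) to $f(g)=[gv]$. Since $f(1)\ne0$, there is an element $n\in N\cap\Omega_y$, and
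$$[E(nv)]=(\varepsilon_r*f)(n)=f(n)=\Psi(n)[v].$$
So $[v]$ lies in the image of $V^{J_r,\Psi_r}$.
\end{proof}

\begin{Remark}
The isomorphism $S_\Psi:\Gamma_r\simeq\Gamma_{\le r}$ holds over $\Z[\mu_{p^\infty}]$ as well, without inverting $p$. The first step of the proof does not use $\varepsilon_r$, and it needs only that the non-zero elements $\Psi(n)-1$ are not zero divisors. This gives surjectivity. Injectivity may be checked after inverting $p$.
\end{Remark}

\begin{Remark}
Theorem \ref{main} also holds for a topological central extension $\widetilde G$ of $G$ by a finite group of order prime to $p$. Each closed pro-$p$ subgroup of $G$ lifts uniquely to $\widetilde G$. The same is true of $N$, which is an increasing union of such subgroups. By uniqueness, the lifts are compatible with intersections and with conjugation. Lemma \ref{key} is thus unchanged, and the other proofs apply word for word, with $\widetilde G$ acting on $\cB$ through $G$.
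\end{Remark}

\section{The Casselman--Shalika formula}

Let $R=\C$ and let $K=G_y$ be special, with the measures of Section \ref{spherical}. The double coset $Nm_\lambda K$ supports a non-zero element of $\Gamma^K$ exactly when $\Psi$ is trivial on $N_{m_\lambda y}$, that is, when $\lambda\in\Lambda^{++}$. For such $\lambda$, let $\phi_\lambda\in\Gamma^K$ be the function supported on this double coset with $\phi_\lambda(m_\lambda)=\delta^{1/2}(m_\lambda)$. These functions form a basis of $\Gamma^K$. The $H_K$-linear map $S_\Psi:C_c(G/K)\to\Gamma^K$ satisfies
$$S_\Psi(1_{nm_\lambda K})=\Psi(n)^{-1}\delta^{1/2}(m_\lambda)\,\phi_\lambda\qquad(n\in N,\ \lambda\in\Lambda^{++}).$$
The precise form of Theorem \ref{intro2} is as follows.

\begin{Thm}\label{skew}
The map $j(\phi_\lambda)=\alt_y(e^\lambda)$ is an isomorphism $\Gamma^K\simeq\C[\Lambda]^{W,-}$ of modules over $H_K\simeq\C[\Lambda]^W$. It fits into the commutative diagram
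$$
\begin{CD}
C_c(I\backslash G/K) @>{S_\Psi}>> \Gamma^K\\
@V{S}VV @VV{j}V\\
\C[\Lambda] @>{\alt_y}>> \C[\Lambda]^{W,-}.
\end{CD}
$$
\end{Thm}

\begin{proof}
By Lemma \ref{lattice}(3), $j$ is a linear isomorphism. The left vertical arrow is an isomorphism of modules, so $\Pi=S_\Psi\circ S^{-1}:\C[\Lambda]\to\Gamma^K$ is a map of modules.

Let $\lambda\in\Lambda^{++}$. By \eqref{cone2}, $\bar N_{x_0}M_0\subset m_\lambda Km_\lambda^{-1}$. So $Im_\lambda K=N_{x_0,0+}m_\lambda K$ is a union of cosets $nm_\lambda K$ with $\Psi(n)=1$. Applying $S$ and $S_\Psi$ to its characteristic function, we get $\Pi(e^\lambda)=\phi_\lambda$. In particular $\Pi$ is surjective.

The group $I_\alpha$ contains a group $U_{a,x_0,0}$ with $a\in\Delta$, on which $\Psi$ is non-trivial. So $S_\Psi$ kills the left $I_\alpha$-invariant functions, and Lemma \ref{rankone} gives $\Pi(\cN)=0$. By parts (1) and (2) of Lemma \ref{lattice}, $j\circ\Pi=\alt_y$. Since $\Pi$ is surjective and $\alt_y$ is a map of modules, $j$ is a map of modules.
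\end{proof}

Let $\chi$ be a character of $\Lambda$, extended linearly to $\C[\Lambda]$. Let $\mathrm{Wh}(\chi)$ be the space of $\cW\in(\Ind_N^G\Psi^{-1})^K$ such that
$$\int_G\cW(gg')h(g')\,dg'=\chi(S(h))\,\cW(g)\qquad(h\in H_K,\ g\in G).$$
Such a function is determined by its values at the $m_\lambda$, and these vanish for $\lambda\notin\Lambda^{++}$. The next theorem extends the formula of \cite{CS} to all $G$, $\Psi$ and special $K$. The pairing argument is that of \cite{G} and \cite{GK}.

\begin{Thm}\label{CS}
\begin{enumerate}
\item If $\chi$ has trivial stabilizer in $W$, then $\mathrm{Wh}(\chi)$ is the line spanned by the function with values
$$\cW(m_\lambda)=\delta^{1/2}(m_\lambda)\;\chi\Biggl(\sum_{w\in W}\sgn(w)\,e^{w\cdot\lambda}\prod_{\alpha\in\Sigma_y^+}\frac{1+t_\alpha e^{-w\alpha^\vee}}{1+e^{-w\alpha^\vee}}\Biggr),\qquad\lambda\in\Lambda^{++}.$$
\item Suppose that some $\rho\in\Lambda$ satisfies $k_\alpha(\rho)=1$ for all simple $\alpha$. Then $\Gamma^K$ is free over $H_K$ on the generator $\phi_\rho$. For every $\chi$, the space $\mathrm{Wh}(\chi)$ is the line spanned by the function with values
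$$\cW(m_\lambda)=\delta^{1/2}(m_\lambda)\;\chi\bigl(\alt_y(e^\lambda)/\alt(e^\rho)\bigr),\qquad\lambda\in\Lambda^{++}.$$
\end{enumerate}
\end{Thm}

\begin{proof}
The pairing $\langle\phi,\cW\rangle=\int_{N\backslash G}\phi\,\cW$ identifies $(\Ind_N^G\Psi^{-1})^K$ with the linear dual of $\Gamma^K$, and $\langle\phi_\lambda,\cW\rangle=\delta^{-1/2}(m_\lambda)\cW(m_\lambda)$. The condition defining $\mathrm{Wh}(\chi)$ becomes $\langle\phi*h,\cW\rangle=\chi(S(h))\langle\phi,\cW\rangle$. By Theorem \ref{skew}, the formula
$$\cW(m_\lambda)=\delta^{1/2}(m_\lambda)\,\ell(\alt_y(e^\lambda))$$
therefore identifies $\mathrm{Wh}(\chi)$ with the space of $(\C[\Lambda]^W,\chi)$-equivariant functionals $\ell$ on $\C[\Lambda]^{W,-}$.

(1) The map $\operatorname{Spec}\C[\Lambda]\to\operatorname{Spec}\C[\Lambda]^W$ is \'etale along the free orbit $W\chi$, so the fibre through $\chi$ is reduced. Hence the functionals $f\mapsto\chi(w\cdot f)$, $w\in W$, which are non-zero multiples of the evaluations at the points of the orbit, form a basis of the equivariant functionals on $\C[\Lambda]$. Each restricts to $\pm\chi$ on the direct summand $\C[\Lambda]^{W,-}$, so every $\ell$ is a multiple of $\chi$. By their linear independence, $\chi\circ\alt\ne0$.

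(2) For $\lambda\in\Lambda^{++}$, the element $e^{-\lambda}\alt(e^\lambda)$ lies in $\C[Q^\vee]$. By the Weyl character formula for $\Sigma^\vee$, it is divisible by
$$e^{-\rho}\alt(e^\rho)=\prod_{\alpha\in\Sigma^+}(1-e^{-\alpha^\vee}),$$
which is not a zero divisor in $\C[\Lambda]$. The quotient $\alt(e^\lambda)/\alt(e^\rho)$ is $W$-invariant. So $\C[\Lambda]^{W,-}$ is free over $\C[\Lambda]^W$ on $\alt(e^\rho)$. Since $\rho$ has minimal norm in $\Lambda^{++}$, \eqref{triangular} gives $j(\phi_\rho)=\alt(e^\rho)$. Both claims follow.
\end{proof}

\end{document}
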